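\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\blacksquare$\bigskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{\large The Ramsey numbers of loose paths and cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2-color Ramsey numbers of loose paths and loose cycles are known exactly for 3-uniform hypergraphs, and in special cases for higher uniformity. We determine them for every uniformity: for all $k\geq 3$ and $n\geq m\geq 3$,
$$R(\cP^k_n,\cP^k_m)=R(\cP^k_n,\cC^k_m)=R(\cC^k_n,\cC^k_m)+1=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor .$$
This proves a conjecture of Omidi and Shahsiah. We also show that $R(\cC^k_n,\cP^k_m)=(k-1)n+\lfloor\frac{m-1}{2}\rfloor$ for $n>m\geq 3$.

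\medskip
\noindent Keywords: Ramsey Number, Loose Path, Loose Cycle, Uniform Hypergraph.

\noindent AMS Subject Classification: 05C15, 05C55, 05C65.
\end{abstract}

\section{\normalsize Introduction}

A hypergraph is \textit{$k$-uniform} if each of its edges has $k$ vertices, and $\cK^k_N$ denotes the complete $k$-uniform hypergraph on $N$ vertices. The \textit{Ramsey number} $R(\mathcal H,\mathcal G)$ of two $k$-uniform hypergraphs is the least $N$ for which every red-blue coloring of the edges of $\cK^k_N$ contains a red $\mathcal H$ or a blue $\mathcal G$. The \textit{loose path} $\cP^k_n=e_1e_2\cdots e_n$ consists of $n$ edges of size $k$ such that consecutive edges share exactly one vertex and all other pairs are disjoint. For $n\geq3$, the \textit{loose cycle} $\cC^k_n$ is defined in the same way with a cyclic order, no vertex lying in three edges. They have $(k-1)n+1$ and $(k-1)n$ vertices, respectively, and we call them the path and the cycle of \textit{length} $n$.

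For graphs, the Ramsey numbers of paths were found by Gerencs\'er and Gy\'arf\'as \cite{GG}. The value of $R(\cC^k_n,\cC^k_n)$ is asymptotically $\frac12(2k-1)n$, as shown by Haxell et al.\ \cite{H} for $k=3$ and by Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} in general. Gy\'arf\'as and Raeisi \cite{GR} obtained the exact diagonal values for lengths three and four. Maherani, Omidi, Raeisi and Shahsiah \cite{MORS} proved that $R(\cP^3_n,\cP^3_m)=2n+\lfloor\frac{m+1}{2}\rfloor$ when $n\geq\lfloor\frac{5m}{4}\rfloor$. Omidi and Shahsiah \cite{OS3} then settled the 3-uniform case for both paths and cycles, and conjectured in \cite{OSk} that
\begin{equation}\label{conj}
R(\cP^k_n,\cP^k_m)=R(\cP^k_n,\cC^k_m)=R(\cC^k_n,\cC^k_m)+1=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor
\end{equation}
for all $k\geq3$ and $n\geq m\geq3$. For $k\geq4$, the formula for cycles has been proved when $m=3$ \cite{OSk}, when $n=m$ and $k\geq8$ \cite{OSd}, when $k=4$ and either $n>m$ or $n=m$ is odd \cite{OS4}, and when $k=5$ and $n\geq\lfloor\frac{3m}{2}\rfloor$ \cite{S5}.

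\bigskip
The lower bounds come from a standard coloring \cite{GR,OS3}. Take a set $B$ of $\lfloor\frac{m-1}{2}\rfloor$ vertices, and color an edge blue if it meets $B$ and red otherwise. A vertex lies in at most two edges of a path or cycle, so there is no blue $\cP^k_m$ and no blue $\cC^k_m$. With $(k-1)n$ vertices outside $B$ there is no red $\cP^k_n$, and with $(k-1)n-1$ there is no red $\cC^k_n$. Thus only upper bounds have to be proved. In this paper we prove (\ref{conj}) for all $k\geq 3$ and $n\geq m\geq 3$. We also determine $R(\cC^k_n,\cP^k_m)$ for $n>m\geq 3$, which is the remaining pairing of a path with a cycle.

As in \cite{MORS,OS3}, we use induction to obtain a red path or cycle (here a cycle) that is one edge too short, and we build a blue path along it. Those papers keep the red edges fixed. Here they are rerouted as the blue path grows, by means of pairs of a red and a blue edge sharing $k-1$ vertices; such pairs were used earlier in \cite{GR,OSk}. There are two new ingredients. The first is a step which adds two edges to the blue path at the cost of one unused vertex, whatever the value of $k$ (Lemma \ref{two}). The second is an argument on four vertices which closes the path to a cycle (Lemma \ref{close}).

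Throughout, $r=k-1$. Unions of disjoint sets and vertices are written by juxtaposition, so that $xyD=\{x,y\}\cup D$, and $S-z$ means $S\setminus\{z\}$.

\section{\normalsize Preliminaries}

We begin with the known results that will be used.

\begin{theorem}\label{known}
{\rm (a) \cite{OS3}} The equalities {\rm(\ref{conj})} hold for $k=3$ and $n\geq m\geq3$. Moreover, $R(\cC^3_n,\cP^3_m)=2n+\lfloor\frac{m-1}{2}\rfloor$ for $n>m\geq3$.

\noindent{\rm (b) (\cite{GR} for $n=3$, \cite{OSk} in general)} For all $k,n\geq3$, $R(\cC^k_n,\cC^k_3)=(k-1)n+1$.
\end{theorem}

\begin{lemma}\label{cycpath}
{\rm\cite[Lemma 2]{GR}} Let $n\geq m\geq3$. If a red-blue coloring of $\cK^k_{(k-1)n+\lfloor\frac{m+1}{2}\rfloor}$ contains a red $\cC^k_n$ but no red $\cP^k_n$, then it contains a blue $\cP^k_m$ and a blue $\cC^k_m$.
\end{lemma}

From here to the end of Lemma \ref{path}, we fix $k\geq4$, $n\geq4$ and a red-blue coloring of a complete $k$-uniform hypergraph \textit{with no red $\cC^k_n$}.

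If $j$ consecutive edges are deleted from a red cycle of length $n-1$, then the remaining path cannot be completed to a cycle by $j+1$ red edges. When we say that certain $j+1$ edges \textit{would replace} $j$ edges, we refer to this contradiction. Note that a new edge can be attached to a path at any vertex that lies only in an end edge.

\begin{lemma}\label{switch}
Let $U$ and $V$ be sets with a common vertex, let $T$ be a set of at least $r+1$ vertices disjoint from $U\cup V$, and let $b\in T$. Suppose that $uS$ is red and $vS'$ is blue for some $u\in U$, $v\in V$ and $r$-sets $S,S'\subseteq T$ with $b\in S$. Then there are a red edge $u'Ds$ and a blue edge $v'Ds'$, where $u'\in U$, $v'\in V$, $Dss'$ is an $(r+1)$-subset of $T$ and $b\in Ds$. If $b\in S'$, then we can choose them with $b\in D$.
\end{lemma}

\begin{proof}
Call an $r$-subset of $T$ red if it forms a red edge with some vertex of $U$, and blue if it forms a blue edge with some vertex of $V$. Since $U\cap V\neq\emptyset$, every $r$-subset is red or blue, possibly both. Let $\Gamma$ be the graph on the $r$-subsets of $T$ containing $b$, two sets being adjacent if they share $r-1$ vertices. It is connected, has at least two members, and has the red member $S$.

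If a red member is adjacent to a blue member, let $D$ be their intersection; then $b\in D$. Otherwise all neighbors of a red member are red and not blue, and so no member of $\Gamma$ is blue. In this case $b\notin S'$, and we take any $s'\in S'$, $D=S'-s'$ and $s=b$.
\end{proof}

Let $2\leq\ell\leq n-2$. An \textit{$\ell$-configuration} consists of a red cycle $\cC=e_1e_2\cdots e_{n-1}$ and a blue path $\cP=f_1f_2\cdots f_\ell$ with the following properties.
\begin{itemize}
\item[(C1)] Every common vertex of $\cC$ and $\cP$ lies in $e_1\cup\cdots\cup e_\ell$.
\item[(C2)] Some $x'\in e_1\setminus e_2$ is not on $\cP$, and some $y'\in f_1\setminus f_2$ is not on $\cC$.
\item[(C3)] $e_\ell\setminus e_{\ell-1}=Ax$ and $f_\ell\setminus f_{\ell-1}=Ay$, where $|A|=r-1$, $x$ is not on $\cP$, and $y$ is not on $\cC$.
\end{itemize}
The symbols $A,x,y,x',y'$ keep this meaning below. The four vertices $x,y,x',y'$ are distinct. A vertex is \textit{free} if it is on neither $\cC$ nor $\cP$. When an edge of a cycle is written as $aIb$, the vertices $a$ and $b$ are those it shares with the neighboring edges, and $|I|=r-1$.

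\begin{lemma}\label{start}
Suppose that a red cycle of length $n-1$ misses exactly $t\geq r+1$ vertices. Then there is a $2$-configuration with $t-2$ free vertices in which $e_1\cap e_2=f_1\cap f_2$.
\end{lemma}

\begin{proof}
Let $W$ be the set of missed vertices and let $wIb$ be an edge of the cycle. For an $r$-set $S\subseteq W$ and $z\in S$, one of $wS$ and $zIb$ is blue, since otherwise they would replace $wIb$. Interchanging $w$ and $b$ if necessary, we may assume that $w$ forms a blue edge with an $r$-subset of $IW$. Lemma \ref{switch}, with $U=V=\{w\}$ and $T=IWb$, gives a red edge $e_1=wA'x'$ and a blue edge $f_1=wA'y'$ with $b\in A'x'$. Put $e_1$ into the cycle instead of $wIb$. Let $W'$ be the set of vertices other than $y'$ missed by the new cycle, so that $|W'|=t-1\geq r$. Let $wI'b'$ be the other edge of the cycle through $w$.

We claim that $w$ may be assumed to form a blue edge with an $r$-subset of $I'W'$. Suppose it does not, and take an $r$-set $S\subseteq W'$, $z\in S$ and $i\in I'$. The edges $wI'z$ and $w(S-z)i$ are red. Hence $b'S$ and $b'I'y'$, respectively, are blue, for otherwise two red edges would replace $wI'b'$. Now use $b'I'w$ and $b'I'y'$ as $e_1$ and $f_1$, with $b'$ in the role of $w$ and $w$ in the role of $x'$. The set $W'$ does not change and $b'S$ is blue, which proves the claim.

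By the claim, Lemma \ref{switch} applies with $U=V=\{w\}$ and $T=I'W'b'$. It gives a red edge $e_2=wAx$ and a blue edge $f_2=wAy$ with $b'\in Ax$. Putting $e_2$ into the cycle instead of $wI'b'$ gives a $2$-configuration with $|T|-(r+1)=t-2$ free vertices.
\end{proof}

The next lemma is needed only to adjust parity.

\begin{lemma}\label{one}
Let $n\geq5$. If there is a $2$-configuration with $t\geq r$ free vertices and $e_1\cap e_2=f_1\cap f_2=\{w\}$, then there is a $3$-configuration with $t-1$ free vertices.
\end{lemma}

\begin{proof}
Let $W$ be the set of free vertices, let $e_3=aIb$ with $a\in Ax$, and put $T=IWb$. Then $|T|=r+t\geq 2r$.

Suppose that some vertex of $Ay$ forms a blue edge with an $r$-subset of $T$. Apply Lemma \ref{switch} with $U=Ax$ and $V=Ay$. The two edges obtained, taken as $e_3$ and $f_3$, give a $3$-configuration with $|T|-(r+1)=t-1$ free vertices.

So suppose that all these edges are red. Choose $q\in A$ and a subset $JJ'z$ of $T-b$ with $|J|=|J'|=r-1$. The edges $qJ'z$ and $qJb$ are red. Thus $zJb$ is blue, since otherwise $qJ'z$, $zJb$ would replace $e_3$. Also $w(Ax-q)z$ is blue, since otherwise $w(Ax-q)z$, $zJ'q$, $qJb$ would replace $e_2,e_3$. Take $w(Ax-q)z$ as the new $f_2$. Apply Lemma \ref{switch} to the red edge $qJb$ and the blue edge $zJb$, with $U=Ax$, $V=(Ax-q)z$ and the set $T-z$, and take the resulting edges as $e_3$ and $f_3$. This is a $3$-configuration. Its free vertices are $y$ and $t-2$ vertices of $T-z$.
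\end{proof}

Given an $\ell$-configuration, let $Y$ be an $r$-set disjoint from $Axy$ and let $D$ be an $(r-1)$-subset of $Y$. A \textit{link on $Y$ with core $D$} is a red edge $e$ together with a blue edge $f$, of one of the following types.
\begin{itemize}
\item[] \textit{Type 1.} $e=uY$ for some $u\in Ax$, and $f=xyD$.
\item[] \textit{Type 2.} $e=xyD$, and $f=vY$ for some $v\in Ay$.
\end{itemize}
The point of this definition is that $xyD$ is useful in either color: it can be attached to $e_\ell$ at $x$, or to $f_\ell$ at $y$. The \textit{red ends} of the link are the vertices of $e\setminus Ax$, and its \textit{blue ends} are those of $f\setminus Ay$. These sets are $Y$ and $Dx$ in type 1, and $Dy$ and $Y$ in type 2. In particular, every vertex of the core is both a red end and a blue end.

\begin{lemma}\label{link}
Suppose that $uDs$ is red and $vDs'$ is blue, where $u\in Ax$, $v\in Ay$ and $Dss'$ is disjoint from $Axy$. Then there is a link with core $D$ on $Ds$ or on $Ds'$.
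\end{lemma}

\begin{proof}
If $xyD$ is blue, pair it with $uDs$. If it is red, pair it with $vDs'$.
\end{proof}

\begin{lemma}\label{two}
Let $\ell\leq n-4$. If there is an $\ell$-configuration with $t\geq r$ free vertices, then there is an $(\ell+2)$-configuration with $t-1$ free vertices.
\end{lemma}

\begin{proof}
Let $W$ be the set of free vertices, and let $e_{\ell+1}=aIb$ and $e_{\ell+2}=bI'c$ with $a\in Ax$. The set $\Omega=IbI'cW$ has $2r+t$ vertices. It is disjoint from $\cP$, and it meets the red path $e_{\ell+3}\cdots e_{n-1}e_1\cdots e_\ell$ only in $c$. It is enough to find the following.
\begin{itemize}
\item[$(*)$] A link $(e,f)$ on a set $Y\subseteq\Omega$, and a set $T\subseteq\Omega\setminus Y$ with $c\in T$ and $|T|\geq r+1$, such that some red end forms a red edge with an $r$-subset of $T$ containing $c$, and some blue end forms a blue edge with an $r$-subset of $T$.
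\end{itemize}
Indeed, Lemma \ref{switch} then gives a red edge $uA^*x^*$ and a blue edge $vA^*y^*$, where $u$ is a red end, $v$ is a blue end, $A^*x^*y^*\subseteq T$ and $c\in A^*x^*$. Put $e$ and $uA^*x^*$ into $\cC$ instead of $e_{\ell+1}$ and $e_{\ell+2}$, and append $f$ and $vA^*y^*$ to $\cP$. The new edges contain neither $x'$ nor $y'$, so we obtain an $(\ell+2)$-configuration. Its free vertices are the $2r+t-r-(r+1)=t-1$ vertices of $\Omega$ outside $YA^*x^*y^*$.

We first find a link on a subset of $IbW$ which has $b$ as a red end. If $xyI$ is blue, then $aIb$ and $xyI$ form such a link. Suppose that $xyI$ is red, and let $J_0$ be an $(r-1)$-subset of $W$. Then $yJ_0b$ is blue, since otherwise $xyI$, $yJ_0b$ would replace $e_{\ell+1}$. Apply Lemma \ref{switch} to $aIb$ and $yJ_0b$, with $U=Ax$, $V=Ay$ and the set $IbW$, and then apply Lemma \ref{link}. This gives a link whose core contains $b$.

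Let $(e,f)$ be the link just found, on the set $Y$ and with core $D$. Put $T=\Omega\setminus Y$. Then $|T|=r+t\geq2r$, $I'c\subseteq T$, and $bI'c$ is red. Hence $(*)$ holds unless
\begin{equation}\label{stuck}
\mbox{$vS$ is red for every blue end $v$ of $(e,f)$ and every $r$-set $S\subseteq T$.}
\end{equation}
Assume (\ref{stuck}). Choose $d\in D$, $w\in A$ and a subset $JJ'z$ of $T-c$ with $|J|=|J'|=r-1$. Then
\begin{equation}\label{b1}
\mbox{$zJc$ is blue,}
\end{equation}
since otherwise $e$, $dJ'z$, $zJc$ would replace $e_{\ell+1},e_{\ell+2}$. Moreover,
\begin{equation}\label{b2}
\mbox{$w(Y-q)z$ is blue for every blue end $q\in Y$,}
\end{equation}
since otherwise $w(Y-q)z$, $zJ'q$, $qJc$ would replace $e_{\ell+1},e_{\ell+2}$. We use these edges to find a second link which satisfies $(*)$.

\medskip
\noindent\textbf{Case 1. }The link $(e,f)$ has type 1.

\medskip
Here $x$ is a blue end, so $xJ'z$ is red by (\ref{stuck}). Take $q\in D$; then $w(Y-q)z$ is blue by (\ref{b2}). Apply Lemma \ref{switch} to these two edges, with $U=Ax$, $V=Ay$, the set $(Y-q)J'z$ and the distinguished vertex $z$. By Lemma \ref{link}, we get a link on a subset of $(Y-q)J'z$ whose core contains $z$. So $z$ is both a red end and a blue end of the new link. For $j\in J$, the edge $z(J-j)qc$ is red by (\ref{stuck}) with $v=q$, and $zJc$ is blue by (\ref{b1}). Thus the new link and the set $Jqc$ satisfy $(*)$.

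\medskip
\noindent\textbf{Case 2. }The link $(e,f)$ has type 2.

\medskip
Let $q$ be the vertex of $Y\setminus D$, which is a blue end. By (\ref{b2}), $wDz$ is blue. So $e=xyD$ and $wDz$ form a link on $Dz$, with $d$ as a red end and $z$ as a blue end. The edge $dJc$ is red by (\ref{stuck}), and $zJc$ is blue by (\ref{b1}). Again the new link and the set $Jqc$ satisfy $(*)$.
\end{proof}

\section{\normalsize Main Results}

We now prove (\ref{conj}). Three lemmas come first, still under the assumptions $k\geq 4$ and no red $\cC^k_n$. The first builds a configuration of the right length, and the other two complete it to a blue cycle and to a blue path.

\begin{lemma}\label{build}
Let $n\geq m\geq4$, and suppose that the hypergraph has $rn+\lfloor\frac{m-1}{2}\rfloor$ vertices and contains a red $\cC^k_{n-1}$. Then there is an $(m-2)$-configuration with $r-1$ free vertices.
\end{lemma}

\begin{proof}
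The red cycle misses $r+\lfloor\frac{m-1}{2}\rfloor\geq r+1$ vertices, so Lemma \ref{start} gives a $2$-configuration with $r+\lfloor\frac{m-1}{2}\rfloor-2$ free vertices. If $m$ is odd, this number is at least $r$ and $n\geq5$, and we apply Lemma \ref{one}. In either case we have an $\ell$-configuration, with $\ell\leq m-2$ and $\ell\equiv m\pmod 2$, which has
$$r-1+\frac{m-2-\ell}{2}$$
free vertices. As long as $\ell<m-2$, this number is at least $r$ and $\ell\leq n-4$. Then Lemma \ref{two} gives the same statement with $\ell+2$ in place of $\ell$, and we repeat until $\ell=m-2$.
\end{proof}

\begin{lemma}\label{close}
If there is an $\ell$-configuration with at least $r-1$ free vertices, then there is a blue $\cC^k_{\ell+2}$.
\end{lemma}

\begin{proof}
Suppose not. Let $Z$ consist of $r-1$ free vertices and the $r-1$ vertices of $e_{\ell+1}$ that lie in no other edge of $\cC$. Let $b$ be the common vertex of $e_{\ell+1}$ and $e_{\ell+2}$ if $\ell\leq n-3$, and let $b=x'$ if $\ell=n-2$.

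The red path obtained from $\cC$ by deleting $e_{\ell+1}$ has length $n-2$, avoids $Zyy'$, and can be continued from $x$ at one end and from $b$ at the other. The blue path $\cP$ avoids $Zxb$, and can be continued from $y$ at one end and from $y'$ at the other. So, within $Zxyby'$,
\begin{equation}\label{nop2}
\mbox{no red $\cP^k_2$ joins $x$ to $b$, and no blue $\cP^k_2$ joins $y$ to $y'$.}
\end{equation}
Here a path of length two \textit{joins} two vertices if one lies only in its first edge and the other only in its second.

Regard the pairs $xy$, $yb$, $by'$, $y'x$ as the sides of a quadrilateral. For each side $p$ and each $(r-1)$-set $J\subseteq Z$, the set $pJ$ is an edge. If $p$ and $p'$ are opposite sides and $|J\cap J'|=1$, then $pJ$ and $p'J'$ form a path which joins $x$ to $b$ and also joins $y$ to $y'$. By (\ref{nop2}), these two edges have different colors.

Let $J_1$ and $J_2$ be $(r-1)$-subsets of $Z$ sharing $r-2$ vertices. Since $r\geq3$, there is a vertex in $J_1\cap J_2$. Together with the $r-2$ vertices of $Z\setminus(J_1\cup J_2)$, it forms an $(r-1)$-set $J'$ meeting each of $J_1$ and $J_2$ exactly once. Hence $pJ_1$ and $pJ_2$ have the same color. It follows that the color of $pJ$ does not depend on $J$. Give the side $p$ this color.

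Opposite sides have different colors, so the two red sides meet at one corner and the two blue sides meet at the opposite corner. Split $Z$ into two $(r-1)$-sets $J$ and $J'$. If the red sides meet at $v\in\{y,y'\}$, then $xJv$, $vJ'b$ is a red path joining $x$ to $b$. Otherwise the blue sides meet at some $v\in\{x,b\}$, and $yJv$, $vJ'y'$ is a blue path joining $y$ to $y'$. Both contradict (\ref{nop2}).
\end{proof}

\begin{lemma}\label{path}
Let $\ell\leq n-3$. If there is an $\ell$-configuration with at least $r-1$ free vertices, then there is a blue $\cP^k_{\ell+2}$.
\end{lemma}

\begin{proof}
Suppose not. Let $W$ be a set of $r-1$ free vertices, and write $e_{\ell+1}=aIb$ and $e_{n-1}=a'I'b'$ with $a\in e_\ell$ and $a'\in e_1$.

We claim that $xyI$ or $byI$ is blue. Let $J$ and $J_1$ be $(r-1)$-subsets of $IW$ sharing $r-2$ vertices, and suppose that $xyJ$ is red. The set $J_2=IW\setminus J_1$ meets $J$ exactly once, so $by'J_2$ is blue; otherwise $xyJ$, $by'J_2$ would replace $e_{\ell+1}$. Then $xyJ_1$ is red, since otherwise $xyJ_1$ and $by'J_2$ extend $\cP$ at both ends. Consequently, if $xyI$ is red, then so is $xyW$. In that case $byI$ is blue, since otherwise $xyW$, $byI$ would replace $e_{\ell+1}$. This proves the claim.

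The same argument at the other end shows that $x'y'I'$ or $b'y'I'$ is blue. Two disjoint blue edges, one from each of these two pairs, would extend $\cP$ to length $\ell+2$. Hence $b=b'$, the edge $byI$ is blue, and both $xyI$ and $x'y'I'$ are red. In particular $n-1=\ell+2$. Take $i\in I$ and $i'\in I'$. If $iWi'$ is blue, then appending $byI$ and $iWi'$ to $\cP$ gives a blue $\cP^k_{\ell+2}$. If it is red, then $xyI$, $iWi'$, $x'y'I'$ would replace $e_{\ell+1},e_{\ell+2}$.
\end{proof}

\begin{theorem}\label{cycles}
For every $k\geq3$ and $n\geq m\geq3$,
$$R(\cC^k_n,\cC^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor.$$
\end{theorem}

\begin{proof}
By Theorem \ref{known}(a) we may fix $k\geq4$, and we use induction on $m+n$. Theorem \ref{known}(b) covers $m=3$, so let $m\geq4$. Put $N=rn+\lfloor\frac{m-1}{2}\rfloor$, and suppose that $\cK^k_N$ is colored with no red $\cC^k_n$ and no blue $\cC^k_m$.

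\medskip
\noindent\textbf{Case 1. }$n=m$.

\medskip
The induction hypothesis gives $R(\cC^k_{n-1},\cC^k_{n-1})<N$, so there is a monochromatic $\cC^k_{n-1}$. The two colors play the same role in this case, and we may take it to be red.

\medskip
\noindent\textbf{Case 2. }$n>m$.

\medskip
The induction hypothesis gives $R(\cC^k_{n-1},\cC^k_m)<N$, so there is a red $\cC^k_{n-1}$.

\medskip
In both cases Lemma \ref{build} gives an $(m-2)$-configuration with $r-1$ free vertices. By Lemma \ref{close} there is a blue $\cC^k_m$, a contradiction.
\end{proof}

The first part of the next theorem follows from Theorem \ref{cycles} by a reduction of Omidi and Shahsiah \cite{OSk}, which we repeat in the proof.

\begin{theorem}\label{paths}
For every $k\geq3$ and $n\geq m\geq3$,
$$R(\cP^k_n,\cP^k_m)=R(\cP^k_n,\cC^k_m)=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor.$$
Moreover, if $n>m$, then
$$R(\cC^k_n,\cP^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor.$$
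\end{theorem}

\begin{proof}
Consider a coloring on $rn+\lfloor\frac{m+1}{2}\rfloor$ vertices. By Theorem \ref{cycles} it has a red $\cC^k_n$ or a blue $\cC^k_m$, and so by Lemma \ref{cycpath} it has a red $\cP^k_n$ or a blue $\cC^k_m$. This gives $R(\cP^k_n,\cC^k_m)$.

If $n>m$, then Theorem \ref{cycles} also gives a red $\cC^k_n$ or a blue $\cC^k_{m+1}$, and the latter contains a blue $\cP^k_m$. If $n=m$, it gives a monochromatic $\cC^k_n$, which we may take to be red. In both cases Lemma \ref{cycpath} turns a red $\cC^k_n$ into a red $\cP^k_n$ or a blue $\cP^k_m$. This gives $R(\cP^k_n,\cP^k_m)$.

For the last formula let $n>m$; by Theorem \ref{known}(a) we may assume $k\geq4$. If $m=3$, then $R(\cC^k_n,\cP^k_3)\leq R(\cC^k_n,\cC^k_4)=rn+1$. Let $m\geq4$, and consider a coloring on $N=rn+\lfloor\frac{m-1}{2}\rfloor$ vertices with no red $\cC^k_n$ and no blue $\cP^k_m$. We have $R(\cC^k_{n-1},\cP^k_m)\leq r(n-1)+\lfloor\frac{m+1}{2}\rfloor<N$. For $n-1=m$ this follows from the first part, and for $n-1>m$ it follows from Theorem \ref{cycles} applied to $\cC^k_{n-1}$ and $\cC^k_{m+1}$. So there is a red $\cC^k_{n-1}$. Since $m-2\leq n-3$, Lemmas \ref{build} and \ref{path} give a blue $\cP^k_m$, a contradiction.
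\end{proof}

\noindent\textbf{Remark. }The formula for $R(\cP^k_n,\cP^k_m)$ also holds for $m\leq2$, and hence for all $n\geq m\geq1$. The case $m=1$ is trivial. For $m=2$ and $n\geq3$, a coloring on $rn+1$ vertices has a blue $\cC^k_3$, which contains $\cP^k_2$, or a red $\cC^k_n$ missing one vertex $z$. In the latter case let $e_1,e_2$ be edges of this cycle meeting in $w$. Either one of $(e_1-w)z$ and $(e_2-w)z$ is red and yields a red $\cP^k_n$, or these two edges form a blue $\cP^k_2$. For $n=m=2$, consider the $2r+1$ edges $\{ir,ir+1,\ldots,ir+r\}$, $i\in\mathbb{Z}_{2r+1}$, on the vertex set $\mathbb{Z}_{2r+1}$. Any two cyclically consecutive ones form a $\cP^k_2$, and since $2r+1$ is odd, two such edges have the same color.

\end{document}
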